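# Common blocks and the Markov theorem without stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Birman and Menasco's Markov theorem without stabilization (MTWS). We never follow an isotopy between the two closed braids. We show that the circles around the essential blocks of one braid are determined by the link complement, and so encircle blocks of the other. Outside these common blocks only finitely many diagrams remain. As a result, after exchange moves, one template and at most one destabilization suffice.

## 1 Introduction

### 1.1 The problem

Fix an unknotted axis $A\subset S^3$ and a fibration of its complement by discs, the *pages*. A *closed braid* $X$ is an oriented link positively transverse to the pages. It meets each page in $b(X)$ points, and is considered up to braid isotopy. By Markov's theorem, closed braids of the same link type are related by stabilizations and destabilizations. Birman and Menasco asked which moves are needed if the braid index may never rise. They first obtained partial answers:

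1. Exchange moves make a split or composite link visibly so [BM4].
2. Exchange moves and destabilizations trivialize the unlink [BM5].
3. Closed 3-braids need one further move, the flype [BM3].
4. A link has finitely many representatives of minimal index, up to exchange moves [BM6]. Ito [It] made this quantitative.

The MTWS is the general answer. Its proof, in the 128-page paper [BM], analyses the foliation of an annulus with clasp intersections running between the two braids. Related methods later settled Jones' conjecture [DP, LM], but we know of no second proof of the MTWS.

Our proof has no immersed annulus and no classification of moves. It uses two local moves from the theory of braid foliations and none of the results proved in [BM]. In return it quotes four general theorems, listed in Section 2.2, none of which concerns braids.

### 1.2 Block-strand diagrams and templates

A *block* is a cylinder $D\times I$ whose slices lie in pages. A *block-strand diagram* $\mathcal D$ consists of disjoint blocks joined by braided strands. The number of strands entering a block is its *weight*, which is at least 2. An assignment $V$ of a braid to each block gives a closed braid $\mathcal D(V)$.

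A *template* is a pair $(\mathcal D_+,\mathcal D_-)$ related by an isotopy that carries blocks to blocks, so that $\mathcal D_+(V)$ and $\mathcal D_-(V)$ have the same link type for every $V$. As in [BM], each weight must be less than the braid index of both diagrams. (Destabilization is the one exception.) We allow blocks of full weight in diagrams until Section 5.3.

The *exchange move* is $U\sigma_{n-1}U'\sigma_{n-1}^{-1}\leftrightarrow U\sigma_{n-1}^{-1}U'\sigma_{n-1}$, where $U,U'\in B_{n-1}$.

### 1.3 Statement of results

**Theorem 1 (MTWS [BM]).** *For each $m$ there is a finite set $\mathcal T(m)$ of templates, depending only on $m$, with the following property. Let $X_+$ and $X_-$ be closed braids of the same oriented link type, with $X_-$ of minimal index. Then there are a complexity function with values in $\mathbb Z_+^3$ and three sequences:*

1. *$X_-\to\dots\to X_-'$, by exchange moves;*
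2. *$X_+\to\dots\to X_+'$, by exchange moves and destabilizations;*
3. *$X_+'\to\dots\to X_-'$, by exchange moves, destabilizations, admissible flypes and moves from $\mathcal T(b)$, where $b$ is the current braid index.*

*Every step lowers the complexity, and no step raises the braid index.*

We deduce it from a sharper statement, in which $X_-$ need not be minimal.

**Theorem 2.** *For each $m$ there is a finite set $\mathcal T(m)$ of templates, none raising the braid index, with the following property. Let $X_\pm$ have the same link type, with $m=b(X_+)\ge b(X_-)$. After exchange moves on each, either they coincide, or $X_+$ is taken to $X_-$ by one move from $\mathcal T(m)$ followed by at most one destabilization.*

**Remark 1.3.1.** We do not list $\mathcal T(m)$, and our set is not claimed to be economical. Our complexity function counts moves, whereas that of [BM] counts singularities. ◇

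### 1.4 Plan of the paper

Section 2 replaces blocks by punctured discs. Section 3 shows that it is enough to find common discs outside which the genus is bounded. Section 4 makes the discs of one braid as small as possible, and shows that their boundaries are then geometrically distinguished. Section 5 finds those boundaries in the other braid.

Several ideas are borrowed.

- The count in Section 3.2 is in the spirit of [Be, BM4], and the count in Section 3.3 is Ito's [It].
- Doubling to obtain a relative Thurston norm appears in [CC].
- Lemma 4.1.1 is a relative form of the area estimate in [Ag, La].
- In Lemma 4.3.1, Step 1 follows Futer and Schleimer [FS] and uses Penner's coordinates [Pe]. Step 3 is an argument from [CL, BCSZ]. Step 4 is a homological substitute for Thurston's theorem that only windows break [Th2].
- Section 5.1 is modelled on the recognition of short cores in [BHW, Pu], and on Otal's theorem that short geodesics are level [Ot].

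**Conventions.** Homeomorphisms preserve all orientations. When we work with a sequence of links we suppress its index. *Bounded* then means bounded along the sequence, and assertions hold for all but finitely many terms.

## 2 Getting started

### 2.1 Systems of discs

Let $X$ be an oriented link and put $\zeta=\operatorname{lk}(X,\cdot)$. A *block disc* is an oriented disc whose interior meets $X$ transversally in $w\ge2$ points, all positive. We call $w$ its *weight* and its boundary its *circle*. The weight of a simple closed curve in the disc is the number of punctures it encloses. This equals $|\zeta|$ of the curve, so block discs are incompressible. A *marking* is a set of disjoint arcs, one from each puncture to the circle.

A *system* is a finite set of disjoint block discs, each labelled *free* or *twist*. It is *level* if $X$ is a closed braid and each disc lies in a page. One should imagine inserting an arbitrary braid at a free disc, and only full twists at a twist disc.

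Let $M$ be the exterior of $X$ and the circles, and let $Y$ be $M$ cut along the free discs. The copies of these discs in $\partial Y$ are the *sides*. A class $\eta\in H^1(Y)$ is *admissible* if it takes the value 1 on every meridian of $X$. Since meridians generate $H_1(Y)$, this means that

$$\eta=\zeta+\sum_E t_E\operatorname{lk}(\partial E,\cdot),\qquad t_E\in\mathbb Z,$$

where $E$ runs over the twist discs.

A *surface for $\eta$* is a map $(F,\partial F)\to(Y,\partial Y)$ dual to $\eta$. Its *cost* is $\chi_-$ of its double along the sides. Here $\chi_-$ is the sum of $\max(0,-\chi)$ over components. It is a *spanning surface* if it is embedded, has no closed components, meets each side in a marking, and meets each remaining annulus or torus of $\partial Y$ in parallel, coherently oriented, essential arcs or curves.

After trivial circles are removed, a spanning surface also meets each twist disc in a marking. So a twist disc can be relabelled free without raising the cost.

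**Example.** In $\sigma_1^p\sigma_2^q\sigma_1^r\sigma_2^{\pm1}$, take a free disc across each of the three twist regions. There is a spanning surface whose cost is independent of $p,q,r$. These discs are level both before and after the flype.

### 2.2 Results that we quote

**(a) Geometric decomposition** [JS, Jo, Th1]. Take a non-split link other than the unknot and the Hopf link. A canonical family of incompressible tori cuts its exterior into *pieces*. Each piece is hyperbolic of finite volume, or is Seifert fibered over a planar orbifold with $\chi\le-1/6$. Fibers do not match across the tori. The metrics (by Mostow–Prasad rigidity) and the fibrations are unique up to isotopy. We also use the annulus and enclosing theorems of [JS, Jo].

**(b) The singular Thurston norm** [Ga, Corollary 6.18]. For a class in $H_2(N,\partial N)$, where $N$ is a compact oriented 3-manifold, the least value of $\chi_-$ is the same for singular and for embedded surfaces.

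**(c) Filling and drilling** [HK, BB]; see [FPS, §1]. The *normalized length* of a slope on a cusp torus is its length divided by the square root of the area. Consider a sequence of finite-volume hyperbolic manifolds.

- Fill boundedly many cusps along slopes whose normalized lengths tend to $\infty$. The results are hyperbolic, and the cores are geodesics whose lengths tend to 0.
- Remove boundedly many geodesics whose lengths tend to 0. The results are hyperbolic, and the normalized lengths of the new meridians tend to $\infty$.

In both cases normalized lengths on the other cusps change by a bounded factor.

**(d) The arc graph** [AFP]. Let $W$ be a punctured surface with a preferred puncture. The vertices of $\mathcal A(W)$ are the essential arcs with both ends at that puncture, and disjoint arcs are adjacent. This graph is uniformly hyperbolic. Hence an isometry of bounded stable translation length moves some vertex a bounded distance [CDP, Chapter 10]. For us the preferred puncture is always the outer boundary.

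### 2.3 Finding spanning surfaces

Here and in Section 4, $X$ is non-split and is neither the unknot nor the Hopf link. Isotope the canonical tori of $M$ to meet the discs minimally. For a piece $Q$, let $S$ be its intersection with the free discs, and let $Q|S$ be $Q$ cut along $S$. A surface in $Q|S$ is *essential* if its double is incompressible and has no boundary-parallel component.

**Lemma 2.3.1.** *Suppose that an admissible class has a surface $F$ of cost at most $B$.*

1. *It has a spanning surface of cost at most $B$ that meets every $Q|S$ in an essential surface.*
2. *Let $\Lambda$ be a family of disjoint essential non-peripheral curves on the sides, which $\partial F$ crosses at most $B$ times. Then the class has a spanning surface of cost at most $2B$ that crosses each curve of $\Lambda$ in one direction only.*

*Proof.* For (2), delete a neighbourhood of $\Lambda$ from the sides and double $Y$ along what is left. The result is irreducible and is bounded by incompressible tori. The double of $F$ has $\chi_-\le2B$. By (b), the doubled class has an embedded norm-minimizing representative with $\chi_-\le 2B$. We take it incompressible, with coherently oriented boundary, and meeting the doubling surface minimally.

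Each component of the doubling surface is planar. The weight of its outer boundary is the sum of the weights of the inner ones, which are positive. By coherence, the arcs of intersection run from the inner boundaries to the outer one, at least one from each. They cut the component into discs, so there are no closed curves of intersection. Take the cheaper half of the representative and discard its closed components, which separate. This is the required surface, and its double is again norm-minimizing.

For (1), the canonical tori, cut along the free discs, double to incompressible tori. The norm is additive along such tori. Apply the same argument in each $Q|S$, with $\Lambda$ empty, and glue. □

## 3 Braid foliations

### 3.1 Removing a vertex

Let $X$ be a closed braid with a level system, whose discs we shrink until they can be treated as points. Let $\Sigma$ be a sphere transverse to $X$, or a Seifert surface. In general position the pages induce a singular foliation of $\Sigma$. Its *vertices* are the points of $\Sigma\cap A$, signed by intersection number.

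Pushing a finger of $\Sigma$ along an arc in a page and across the axis cuts all nearby leaves. By compactness, finitely many such moves remove all centers and all loops contained in leaves (compare [IK]). A regular leaf then joins a positive vertex to $\partial\Sigma$ (type $a$) or to a negative vertex (type $b$). Saddles have type $aa$, $ab$ or $bb$.

Let $v$ be a negative vertex, and let $\ell_\theta$ be the leaf at $v$ in the page of angle $\theta$. An *event* at $v$ is a saddle or a puncture on one of these leaves. It is *positive* if the positive side of $\ell_\theta$ gains an interval of the axis, or gains strands, and is *negative* otherwise. This agrees with the usual signs of saddles and punctures.

We use the following local move ([BM4]; [BF, §2.4]). If $v$ has just two events, both saddles, then exchange moves and an isotopy of $\Sigma$ remove $v$ and both saddles and merge the two neighbours of $v$. The rest of the foliation is unchanged. The move slides the two pockets cut off by the leaves $\ell_\theta$ past each other along the axis, so it carries level discs along rigidly.

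**Lemma 3.1.1.** *Suppose that the events of each sign at $v$ are consecutive. Then either $v$ lies on a sphere with two vertices and no saddles, or two vertices can be removed by exchange moves and isotopy, keeping level discs level.*

*Proof.* The far end of $\ell_\theta$ jumps one way along the axis at a positive saddle and the other way at a negative saddle. It never passes $v$. So $v$ meets saddles of both signs or meets none. If it meets none, its leaves sweep out the sphere in the statement.

Otherwise take two consecutive events of the same sign. Near each, flatten $\Sigma$ into a page; the two flat parts have the same co-orientation. Between them the leaves $\ell_\theta$ sweep out a wall, which misses $X$ and separates the wedge between the two pages. The flat parts are attached to its bottom and top on opposite sides, like the treads of a step. Raise everything on one side and lower everything on the other until the wall lies in a page. This is a braid isotopy that keeps level discs level. For two saddles it is the change of foliation of [BF, Theorem 2.1].

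By repetition, the events of each sign come to lie in one horizontal polygon with at least four corners. Tilt each polygon so that the leaves at $v$ fill only a thin unpunctured triangle, with one saddle on the edge opposite $v$. Now the local move applies. □

### 3.2 Spheres

**Lemma 3.2.1.** *Let $\Sigma$ be a sphere with at most one negative puncture, which may be one of the shrunken discs. Suppose it misses the other discs. After exchange moves that keep those discs level, $\Sigma$ has two vertices and no saddles, and its positive punctures lie in one level subdisc.*

*Proof.* Let $v_\pm$ and $h_\pm$ count the vertices and saddles of each sign. Clearly $v_+=v_-$. The number of regions of a page on the positive side of $\Sigma$ falls by one at a positive saddle and rises by one at a negative saddle. So $h_+=h_-$, and $\chi(\Sigma)=2$ gives $h_-=v_--1$.

Each saddle meets two negative vertices. These vertices therefore see at most $2h_-+1<2v_-$ negative events in all, and one of them sees at most one. Apply Lemma 3.1.1 and repeat until two vertices remain. The positive punctures are then consecutive events, and we flatten them into one page as before. □

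Applied to splitting spheres, this recovers the theorem of [BM4] that exchange moves turn any closed braid into a split union of non-split closed braids.

**Proposition 3.2.2.** *Let $\mathcal S^0$ be a level system, and let $\mathcal S$ be a system with the same circles. Then exchange moves and isotopy make $\mathcal S$ level.*

*Proof.* Suppose first that $D$ is a block disc with the same circle as some $D^0\in\mathcal S^0$, and is otherwise disjoint from $\mathcal S^0$. Apply Lemma 3.2.1 to $D\cup D^0$, with $D^0$ as the negative puncture. The resulting level subdisc is isotopic to $D$ in the punctured sphere. So we may replace $D^0$ by $D$ and still have a level system.

In general we may assume that the interiors of $\mathcal S$ and $\mathcal S^0$ meet in closed curves. Choose one that is innermost on $\mathcal S$. It bounds a subdisc of $\mathcal S$ and a subdisc of some $D^0\in\mathcal S^0$, and these have the same weight. Replace the second subdisc by the first, and push the result off $D^0$. This is a block disc as in the first paragraph, and it meets $\mathcal S$ in fewer curves than $D^0$ did. When no curves remain, replace the discs one at a time. □

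### 3.3 Finitely many diagrams

Consider a level system of free discs with a spanning surface $F$. Thicken the discs to blocks. Parametrize each block so that $F$ meets its top and bottom in the standard marking and meets its side in vertical arcs. This gives a diagram $\mathcal D$ and an assignment $V$ with $\mathcal D(V)=X$. Adding vertical rectangles inside the blocks extends $F$ to a Seifert surface $\Sigma$ for the trivial assignment $\mathcal D(1)$.

**Proposition 3.3.1.** *Given $m$ and $B$, there is a finite list of diagrams with the following property. If $b(X)\le m$, there are at most $B$ discs, and $F$ has cost at most $B$, then exchange moves take $\mathcal D$, with its parametrized blocks, to a member of the list.*

*Proof.* The blocks meet only leaves of type $a$. By Lemma 3.1.1 we may assume that every negative vertex meets at least four saddles. Let $h_{aa},h_{ab},h_{bb}$ count the saddles of each type. Then

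$$4v_-\le h_{ab}+2h_{bb},\qquad v_+-v_-=b(X),\qquad \chi(\Sigma)=v_++v_--h_{aa}-h_{ab}-h_{bb}.$$

Hence $2h_{aa}+h_{ab}\le2(b(X)-\chi(\Sigma))\le2(m+B)$.

Fix a base point on $A$ that is not a vertex. The leaves of type $a$ trivialize the braid away from saddles of types $aa$ and $ab$. At such a saddle the new leaves can be taken disjoint from the old, so the trivialization changes by one of finitely many braids. A block meets the leaves of type $a$ in its standard marking. So it too has finitely many possible positions, up to a full rotation, which changes no closed braid $\mathcal D(V)$. □

## 4 Minimal systems

We now work with a sequence of closed braids of index at most $m$. A sequence of systems is *bounded* if it has boundedly many discs and an admissible class with a surface of bounded cost. The letter $\eta$ will denote such a class.

### 4.1 Lengths

Let $T$ be a boundary torus of a manifold $Q$ of one of the two kinds in (a), and let $s\in H_1(T)$.

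- If $Q$ is hyperbolic, $|s|$ is the length of $s$ on the maximal cusp, and $\|s\|$ is its normalized length. Slopes have length at least 1, so the area is at least $\sqrt3/2$.
- If $Q$ is Seifert, $|s|=\|s\|$ is the absolute intersection number of $s$ with the fiber.

We write $\partial\zeta$ and $\partial\eta$ for the classes on $T$ dual to $\zeta$ and $\eta$. In the next two lemmas, $S\subset Q$ is an essential surface, possibly empty, made of parts of the discs.

**Lemma 4.1.1.** *Suppose that no essential loop in $S$ is homotopic into $T$. Let $F\subset Q|S$ be essential and meet the sides in essential arcs. Then the curves of $F\cap T$ have total length at most $C\cdot\operatorname{cost}(F)$, where $C$ depends only on $m$.*

*Proof.* Suppose $Q$ is Seifert. A horizontal surface meets $T$ and a vertical one contains a fiber, so $S$ is empty. Vertical components of $F$ contribute length 0. A horizontal component of degree $d$ contributes $d$ and has $-\chi\ge d/6$.

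Suppose $Q$ is hyperbolic. Regard $\partial Q$ as lying at infinity, triangulate $F$ ideally, and straighten the triangles. Then $F$ is a hyperbolic surface with geodesic boundary and area $\pi\operatorname{cost}(F)$. Each boundary geodesic lies on a pleated copy of a component of $S$. Every point of that copy lies on an essential loop of bounded length, and no such loop lies in the cusp at $T$. So the boundary of $F$ stays within a bounded depth $R$ in that cusp. The curves $s$ of $F\cap T$ therefore give disjoint cusps of $F$, of area at least $e^{-R}|s|$. □

**Lemma 4.1.2.** *Suppose that an essential loop in $S$ is homotopic into $T$. Then some essential curve $\delta\subset S$ lies on $T$, or is joined to $T$ by an embedded annulus whose interior misses $S$. The resulting slope on $T$ has bounded length.*

*Proof.* If $S$ meets $T$, apply Lemma 4.1.1 to $S$ in the uncut manifold $Q$. Otherwise, the last part of the homotopy is an essential singular annulus in $Q|S$, and the annulus theorem gives an embedded one. If $Q$ is Seifert, its slope is the fiber. If $Q$ is hyperbolic, attach the annulus to an adjacent non-annular component of $S\setminus\delta$, and apply Lemma 4.1.1 to this essential surface. □

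**Lemma 4.1.3.** *Let $T$ bound a piece $Q$ for a bounded system. Let $\lambda$ be a slope on $T$ with $\|\lambda\|$ and $\zeta(\lambda)$ bounded, and suppose that $\|\partial\zeta\|\to\infty$. Then:*

1. *No other slope $\lambda'$ has both $\|\lambda'\|$ and $\zeta(\lambda')$ bounded.*
2. *$\lambda$ is isotopic in $Q$ to a curve on one of the discs.*

*Proof.* Part (1) follows from $(\lambda\cdot\lambda')\,\partial\zeta=\pm\zeta(\lambda')\lambda\pm\zeta(\lambda)\lambda'$.

For (2), suppose that no essential loop in a disc is homotopic in $Q$ into $T$. Then the twist discs miss $T$, so $\partial\zeta=\partial\eta$. Lemmas 2.3.1 and 4.1.1 bound this class, a contradiction. So Lemma 4.1.2 gives a slope $\lambda'$ of bounded length that is isotopic to a curve on a disc. Then $|\zeta(\lambda')|\le m$, and $\lambda'=\lambda$ by (1). □

We also record an observation. Suppose that a curve of positive weight on a block disc lies on the boundary of a solid torus in $S^3\setminus X$, or is joined to that boundary by an annulus, in either case transversally to the disc. The curve has framing zero, while a $(p,q)$ curve on the torus has framing $pq$. It is not a meridian, because it links $X$. Therefore

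$$\text{the curve is isotopic to the core of the solid torus.}\tag{$*$}$$

### 4.2 Simplifying a system

Fix a level system $\mathcal F$ of boundedly many free discs, which we call *frozen*.

Some bounded level system contains $\mathcal F$. To see this, add free discs that are almost whole pages, so that each wedge between them holds at most one frozen disc. In each wedge the braid is a product. Take the product of an interval with a marking of the page that restricts to a marking of the frozen disc. Close up these rectangles with meridian discs of the axis.

Give an unfrozen disc of weight $w$ the rank $2w+1$ if it is free and $2w$ if it is twist. The *type* of a system lists the number of discs of each rank. Types are well ordered lexicographically, with the highest rank first. Among bounded level systems that contain $\mathcal F$ and have constant type along some subsequence, choose one of least type. Pass to that subsequence and call the system *minimal*. It stays minimal on further subsequences.

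**Lemma 4.2.1.** *For a minimal system, none of the following occurs on any subsequence.*

1. *A spanning surface of bounded cost has markings on the two sides of an unfrozen free disc $D$ that miss arcs $\sigma^+$ and $\sigma^-$ respectively, where $\sigma^\pm$ are a bounded distance apart in $\mathcal A(D)$.*
2. *Some coefficient $t_E$ of a class $\eta$ is bounded.*
3. *A singular annulus in $Y$ joins the longitude of a twist circle to a side, or to the longitude of another twist circle.*

*Proof.* (1) Take a path $\sigma^-=\sigma_0,\dots,\sigma_r=\sigma^+$ in $\mathcal A(D)$. Let $\alpha_0$ and $\alpha_{r+1}$ be the given markings. For $1\le k\le r$ choose a marking $\alpha_k$ that misses $\sigma_{k-1}\cup\sigma_k$. Then $\alpha_k$ and $\alpha_{k+1}$ agree, up to isotopy, outside two discs slightly smaller than the halves of $D\setminus\sigma_k$.

In the block $D\times I$, place these pairs of discs at successive levels as new free discs, omitting any of weight 1. Join them by the rectangles $\alpha_k\times I$. On the side of the block, these rectangles match the old surface except for a rotation, which we confine near one level circle. Make that circle the boundary of a twist disc. The new system is bounded and level, and has lower type.

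(2) Add $|t_E|$ suitably oriented copies of $E$ to the surface, making $t_E=0$. A spanning surface then meets the torus around $\partial E$ in meridians. Cap them off and delete $E$.

(3) Adding copies of the annulus costs nothing and changes $t_E$ at will. This contradicts (2). □

### 4.3 Free discs

Let $D$ be an unfrozen disc with circle $c$ and weight $w$. The canonical tori cut $D$ into essential surfaces. Any annuli among them are vertical in Seifert pieces.

If the outermost surface is not an annulus, call it $W$. Otherwise it lies in a Seifert piece $P$ in which the longitude of $c$ is a fiber. We call such a piece *flat*, and let $W$ be the next surface inward. This is not an annulus, because fibers do not match.

Let $Q$ be the piece containing $W$, and let $T$ be the torus containing the outer boundary $\lambda$ of $W$. The curves further inside $D$ have smaller weight, so $D\cap T=\lambda$. By Lemma 4.1.1, $|\lambda|$ is bounded. Discs meet flat pieces only vertically, since a horizontal surface would meet the torus around a circle in the wrong slope. In particular $Q$ is never flat.

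**Lemma 4.3.1.** *If $D$ is an unfrozen free disc of a minimal system, then $Q$ is hyperbolic and the area of $T$ tends to $\infty$.*

*Proof.* Suppose that along a subsequence $Q$ is Seifert, or $Q$ is hyperbolic and $T$ has bounded area. We contradict Lemma 4.2.1(1). Note that $\mathcal A(W)$ is a subgraph of $\mathcal A(D)$.

*Step 1: short arcs.* Let $Q$ be hyperbolic. Pleating $W$ along an ideal triangulation gives a hyperbolic metric on $W$ and a 1-Lipschitz map to $Q$. We interpolate between two pleatings that differ by a flip.

Fix horoballs at the cusps, maximal at $T$. Give a geodesic between two horoballs the *size* $e^{d/2}$, where $d$ is the distance between them. Suppose the quadrilateral of the flip has sides of sizes $s_1,\dots,s_4$. By Ptolemy's inequality the product of the sizes of its diagonals is at most $s_1s_3+s_2s_4$, with equality for planar quadrilaterals.

So the two metrics are joined by a path of planar quadrilaterals with the same side sizes, in which both diagonals are at least as large as in $Q$. The hyperbolic cosine of the distance between two boundary points is a non-negative linear combination of the squared sizes. Hence the boundary of each planar quadrilateral maps to $\mathbb H^3$ by a 1-Lipschitz map. This extends over the interior by Kirszbraun's theorem for hyperbolic spaces [LS].

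In each of these metrics the horocycle around the outer puncture is embedded and has length at least $|\lambda|\ge1$. So a shortest arc from this puncture to itself has bounded length. Shortest arcs are simple and pairwise disjoint, since they pass through the self-tangencies of the maximal cusp. A shortest arc for a nearby metric is one of them.

Flips connect all triangulations. Hence the arcs that are shortest in one of our metrics span a connected subgraph $\Gamma\subset\mathcal A(W)$. They have bounded length in $Q$. Horoballs at bounded distance from a fixed one have centers a definite distance apart, and $T$ has bounded area. So *the vertices of $\Gamma$ represent boundedly many geodesics in $Q$.*

*Step 2: $W$ is a fiber of $Q$.* Let $\psi$ be the monodromy. If $Q$ is Seifert, we are in this case and $\psi$ is periodic. If $Q$ is hyperbolic, Step 1 shows that $\psi$ acts on the connected graph $\Gamma$ with boundedly many orbits. Either way $\psi$ has bounded stable translation length. By (d), some arc $\sigma$ is a bounded distance from $\psi(\sigma)$.

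The surface $S$ consists of parallel copies of $W$, so $Q|S$ is a union of products. In the one or two products adjacent to $W$, replace the spanning surface by vertical rectangles. Use as many rectangles at each vertical annulus as before, and choose them to miss $\sigma\times I$. The cost does not rise. The new markings miss $\sigma$ on both sides of $D$ or, if $S=W$, miss $\sigma$ and $\psi(\sigma)$. This is the contradiction.

*Step 3: if $W$ is not a fiber, $\Gamma$ has bounded size.* Let $G=\pi_1W$, and let $\mu$ be a loop on $T$ that crosses $W$ once. The tree dual to $W$ shows that

$$G_j:=G\cap\mu^jG\mu^{-j}=\bigcap_{k=0}^j\mu^kG\mu^{-k}.$$

Two distinct oriented arcs that represent the same geodesic have lifts differing by $\mu^{\pm j}$, for some $j>0$. The parabolics at the two ends of one of these lifts then lie in $G_j$, so $G_j$ is non-abelian. It is enough to show that this forces $j\le m$.

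Apply the enclosing theorem between two lifts of $W$ to the infinite cyclic cover. It shows that a non-abelian $G_j$ is the group of an essential subsurface of $W$. The same holds for $\mu^{-1}G_{j+1}\mu=G_j\cap\mu^{-1}G\mu$. As $W$ is planar, a proper subsurface has smaller rank.

Suppose that non-abelian $G_j$ and $G_{j+1}$ have equal rank. Then $G_{j+1}=G_j=\mu^{-1}G_{j+1}\mu$. The group $G_j\rtimes\langle\mu\rangle$ is non-elementary and has Euler characteristic zero, so it has finite covolume and finite index in $\pi_1Q$. The kernel of the map $\pi_1Q\to\mathbb Z$ dual to $W$ is then finitely generated, and $W$ is a fiber. So the rank drops at each step, and $j\le m$.

*Step 4: shortening the markings.* Take $F$ as in Lemma 2.3.1(1). Pleat each side of each component of $S$ along a triangulation containing the arcs of $F$ on that side. Straighten $F_Q=F\cap Q$ as in Lemma 4.1.1. Let $\sigma^\pm\in\Gamma$ be shortest arcs on the two sides of $W$. By Step 3 they are a bounded distance apart. Call a point where $\partial F_Q$ meets one of them a *crossing*.

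Simple geodesics do not cross inside the horocycle of length 1. So the crossings lie on subarcs of $\sigma^\pm$ of bounded length. A point of such a subarc is moved a bounded distance by two non-commuting parabolics. By the Margulis lemma, the injectivity radius of $Q$ there exceeds $10\epsilon$, for a fixed small $\epsilon$. In particular, a geodesic segment of length at most 1 in $W$ meets the subarc boundedly often.

The area of $F_Q$ is bounded. So its boundary consists of boundedly many segments of bounded length, together with the edges of boundedly many strips, each ruled by cross arcs shorter than $\epsilon$. (Spikes count as strips, and a bigon is a strip of width zero.)

Call a cross arc *marked* if one of its ends is a crossing. The ends of marked arcs lie in the thick parts of the pleated sides. Cover these parts by boundedly many balls of radius $\epsilon$. Two marked arcs of one strip are *alike* if their corresponding ends lie in the same balls. Joining those ends inside the balls gives a loop shorter than $6\epsilon$. This loop is null-homotopic in $Q$, and hence in $Q|S$. So we may replace the part of the strip between the two arcs by a null-homotopy.

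Walk along each strip, always jumping in this way from the current marked arc to the last one like it. We obtain a singular surface of the same cost with boundedly many crossings. Its class is unchanged, because its boundary has changed only on the sides.

Now apply Lemma 2.3.1(2). Take $\Lambda$ to be the boundaries of the halves of $D\setminus\sigma^\pm$, pushed inward, omitting those of weight 1. A marking that crosses these curves in one direction only can be isotoped off $\sigma^\pm$. This is the contradiction. □

### 4.4 Putting the circles back

Let $M_0$ be the exterior of $X$ and the frozen circles. Putting back the unfrozen circles turns a flat piece $P$ into a Seifert manifold $\bar P$. This is a solid torus, a product $T^2\times I$, or has a base with $\chi<0$.

Call the torus $T$ of an unfrozen disc *filled* if it is $\partial N(c)$ or bounds a solid torus $\bar P\supset c$. By $(*)$, the core of that solid torus is isotopic to $c$. Its meridian $\mu$ satisfies $\partial\zeta=\pm w\mu$.

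**Lemma 4.4.1.** *Let $D$ be an unfrozen disc of a minimal system. Suppose that $T$ is filled, or that $D$ has the largest weight among unfrozen discs. Then $\|\partial\zeta\|\to\infty$ on $T$.*

*Proof.* If $D$ is free, this follows from Lemma 4.3.1, since $|\lambda|$ is bounded and $\partial\zeta\cdot\lambda=\pm w$.

Let $D$ be a twist disc. Suppose that an essential loop in $S$ is homotopic into $T$. The slope given by Lemma 4.1.2 does not link $c$. As $D\cap T=\lambda$, that slope is $\lambda$. Continuing along $D$ to $c$, we obtain an annulus forbidden by Lemma 4.2.1(3). So Lemma 4.1.1 applies, and $|\partial\eta|$ is bounded.

No other twist circle $c'$ links a curve on $T$. Indeed, if $T$ is filled, such a circle would lie in $P$ and be parallel to $c$. If $D$ has largest weight, the disc of $c'$ would meet $T$ in a copy of $\lambda$. This copy has weight $w$, and so is parallel to $c'$. Both possibilities are excluded by Lemma 4.2.1(3).

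Thus $\partial\zeta=\partial\eta\pm t_D\lambda$, where $|t_D|\to\infty$ and $|\lambda|\ge1$. In the hyperbolic case $T$ has bounded area, since $\lambda$ and $\partial\eta$ are independent and have bounded length. The result follows. □

Attach to each non-flat piece $Q$ the solid tori bounded by its filled tori, and call the result $\bar Q$. By Lemma 4.4.1 and (c), there are two possibilities:

- $\bar Q$ is hyperbolic, and the cores are geodesics whose lengths tend to 0.
- $\bar Q$ is Seifert over a base with $\chi<0$, and the cores are singular fibers whose multiplicities tend to $\infty$.

All remaining tori are therefore incompressible in $M_0$. So *the pieces of $M_0$ are obtained from the $\bar Q$ and the remaining $\bar P$ by deleting products and merging Seifert manifolds whose fibers match.*

**Lemma 4.4.2.** *Let $D$ have the largest weight among the unfrozen discs of a minimal system, and suppose that $T$ is not filled. Then $T$ is parallel to a boundary torus of the piece of $M_0$ containing $\bar Q$.*

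*Proof.* Suppose not. Then $Q$ is Seifert, so $D$ is a twist disc. A chain $P=P_1,\dots,P_k$ of flat pieces, each filling to a product, leads from $T$ to a boundary torus $T'$ of a Seifert piece $Q'$ with matching fiber. Lengths on $T$ and $T'$ agree.

If $k\ge2$, take a disc whose circle lies in $P_2$. It leaves $P_2$ for a non-flat piece, which can only be $Q'$. Its slope is short and differs from $\lambda$, contrary to Lemma 4.1.3(1). So $k=1$.

By Lemma 4.1.3(2), $\lambda$ is isotopic in $Q'$ to a curve on a disc $D'$. Since $\lambda$ is not the fiber, $D'$ is horizontal in $Q'$. It therefore meets $T'$ in a fiber of $P$, which has weight $w$ and is parallel to $c$. By Lemma 4.2.1(3), $D'$ is not free. So it has weight $w$, its circle is parallel to $c$, and the same lemma gives $D'=D$. But the only curve of weight $w$ in which $D$ meets the canonical tori lies on $T$. □

## 5 The proof of the MTWS

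### 5.1 Finding a circle in the other braid

Take sequences $X_\pm$ of closed braids of index at most $m$. Suppose that both are identified, by homeomorphisms of $S^3$, with a link $X$ as in Section 2.3. Let $\mathcal F$ be level in both, and let $\mathcal S_\pm\supset\mathcal F$ be minimal for $X_\pm$.

**Proposition 5.1.1.** *Let $D$ be an unfrozen disc of largest weight in $\mathcal S_+$. Then its circle $c$ is isotopic in $M_0$ to a curve on a disc of $\mathcal S_-$.*

*Proof.* Section 4.4 describes the pieces of $M_0$ twice, once for each system. By (a), the two descriptions agree up to isotopy.

*Case 1: $T$ is not filled.* By Lemma 4.4.2, $T$ is isotopic to a boundary torus of a piece $Q_-$ for $\mathcal S_-$, where $\bar Q_-$ and $\bar Q$ lie in the same piece of $M_0$. By (c), or because the fibers agree, normalized lengths measured in $Q$ and in $Q_-$ differ by a bounded factor. So $\|\lambda\|$ is bounded and $\|\partial\zeta\|\to\infty$ in $Q_-$. Apply Lemma 4.1.3(2).

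*Case 2: $T$ is filled.* Then $c$ is isotopic to a curve $\gamma$ in a piece of $M_0$ that is either a geodesic with length tending to 0 or a singular fiber with multiplicity tending to $\infty$. If $\gamma$ is one of the cores for $\mathcal S_-$, we are done. Otherwise it lies in a piece $Q_-$ for $\mathcal S_-$. The manifold $Q_-\setminus N(\gamma)$ is hyperbolic or Seifert, and the meridian $\mu$ of $\gamma$ has $|\mu|\to\infty$.

Isotope the discs of $\mathcal S_-$ within $Q_-$ to meet $\gamma$ minimally, say in $q$ points. The punctured surface is essential, since a compression would lower $q$. Lemma 4.1.1 gives $q|\mu|\le C'(q+1)$ for a constant $C'$, so $q=0$. Thus $\gamma$ misses every disc. For the class $\eta$ of $\mathcal S_-$ we conclude that

$$\eta(\gamma)=\zeta(\gamma)=w\ne0 .$$

Suppose that no essential loop in a free disc is homotopic in $Q_-\setminus N(\gamma)$ into $\partial N(\gamma)$. Then the same argument applies to a spanning surface from Lemma 2.3.1(1), and moves it off $\gamma$. This contradicts $\eta(\gamma)\neq0$. So Lemma 4.1.2 joins $\partial N(\gamma)$ by an annulus to a curve on a disc. By $(*)$, that curve is isotopic to $\gamma$. □

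### 5.2 Common blocks

**Proposition 5.2.1.** *For each $m$ there is a number $B$ with the following property. Let $X_\pm$ be closed braids of the same link type and of index at most $m$. After exchange moves, some homeomorphism $(S^3,X_+)\to(S^3,X_-)$ carries a level system to a level system. This system consists of at most $B$ free discs and has a spanning surface of cost at most $B$.*

*Proof.* By Section 3.2 we may treat the non-split parts separately and then take the union of their systems. For the unknot and the Hopf link the empty system will do. If the proposition fails, there is a sequence of pairs as in Section 5.1 for which no bound works on any subsequence.

Start with $\mathcal F$ empty, and choose minimal systems $\mathcal S_\pm$. If $\mathcal S_+\ne\mathcal F$, take $D$ as in Proposition 5.1.1. The curve found there bounds a level subdisc in $X_-$, which we push into a nearby page. So the circles of $\mathcal F\cup\{D\}$ are isotopic to those of a level system in $X_-$. By Proposition 3.2.2, exchange moves on $X_-$ make $\mathcal F\cup\{D\}$ level.

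Relabel $D$ free and add it to $\mathcal F$. This lowers the type of $\mathcal S_+$. Choose minimal systems again and repeat. Types are well ordered, so after finitely many steps $\mathcal S_+=\mathcal F$. Then $\mathcal F$ is bounded and is level in both braids. With Lemma 2.3.1, this is a contradiction. □

### 5.3 The templates in $\mathcal T(m)$

*Proof of Theorem 2.* Take $B$ from Proposition 5.2.1, and let $\mathcal L$ be the corresponding list from Proposition 3.3.1. Add to $\mathcal L$ one stabilization of each of its members. Let $\mathcal T(m)$ consist of all pairs from $\mathcal L$ that form a template, in which the first diagram has index $m$ and the second has index at most $m$. This set is finite and depends only on $m$.

Given $X_\pm$, put $n=b(X_-)$ and apply Proposition 5.2.1. Parametrize the blocks of both braids by the common spanning surface. This gives isotopic diagrams $\mathcal D_\pm$ and a single assignment $V$ with $\mathcal D_\pm(V)=X_\pm$. After further exchange moves, both diagrams lie in the list of Proposition 3.3.1. There are three cases.

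- Every block has weight less than $n$. Then $(\mathcal D_+,\mathcal D_-)\in\mathcal T(m)$.
- Some block has weight $n<m$. Pair $\mathcal D_+$ with the stabilization of $\mathcal D_-$, which has index $n+1\le m$. This pair lies in $\mathcal T(m)$, and one destabilization finishes.
- Some block has weight $n=m$. Its circle is parallel to the axis in both braids, so the links $X_\pm\cup A$ are isotopic. The two braids then coincide [Mo, Theorem 1]. □

*Proof of Theorem 1.* Consider pairs $(X,X')$ of the given link type, with $X'$ of minimal index. A *route* from such a pair consists of $k$ exchange moves on its members, followed by $r$ moves on the first member, and ends with two equal braids. Each of the last $r$ moves is a destabilization or a move from $\mathcal T(b)$, where $b$ is the current index. Routes exist by Theorem 2.

Take the lexicographically least $(k,r)$, and give the pair the complexity $(b(X),k,r)$. Follow an optimal route from $(X_+,X_-)$, making the exchange moves on $X_-$ first. This gives the three sequences. No step raises the braid index. What remains after each step is again a route, so each step lowers the complexity. □

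## 6 Open problems

(1) Find an explicit value for $B$ in Proposition 5.2.1. Effective forms of (c) are available in [FPS].

(2) Determine which pairs from the resulting list are actually needed when $m=4$.
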